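# The Sum Degrees of Freedom and the Minimum Delayed CSIT of the $K$-User MISO Broadcast Channel with Alternating CSIT

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $K$-user MISO (multiple-input single-output) broadcast channel is studied when the channel state information at the transmitter (CSIT) about each user alternates between perfect, delayed and absent, for average fractions of time $\lambda_P,\lambda_D,\lambda_N$. Let $H_m=1+\frac12+\dots+\frac1m$. For every feedback schedule and every code, the sum degrees of freedom (DoF) are shown to be at most
$$K\lambda_P+K\min_{1\le s\le K}\frac{\lambda_D+\lambda_N/s}{1+H_K-H_s}.$$
The bounds with $1<s<K$ are new. With at least $K$ transmit antennas they have three consequences. First, the least fraction of delayed CSIT that supports the $K/H_K$ DoF of Maddah-Ali and Tse is exactly $1-1/H_K$. Second, the trade-off between sum DoF and CSIT is completely determined for three users. Third, for every $K$ the trade-off is determined exactly at low and at high levels of delayed feedback, and within a factor of $6/5$ elsewhere.

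## I. Introduction

The MISO broadcast channel (BC) has one multi-antenna transmitter and $K$ single-antenna receivers. With at least $K$ transmit antennas, its sum DoF equal $K$ under perfect CSIT, $1$ under no CSIT, and $K/H_K$ under delayed CSIT [2]. Feedback is costly, so one would like to know the DoF that a given amount of each kind of CSIT can support.

The alternating CSIT model of Tandon, Jafar, Shamai and Poor [3] makes this question precise. In every slot, each user's channel is known to the transmitter instantaneously, known with a delay, or never known. The two-user problem is solved in [3]. In particular, delayed CSIT for one third of the time is necessary and sufficient for $4/3$ DoF.

For three or more users the trade-off has remained open. The best upper bounds on the sum DoF $d_\Sigma$ that we know of are those of Chen, Yang and Elia [5] and of Rassouli, Hao and Clerckx [6]:
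$$d_\Sigma\le K\lambda_P+(1-\lambda_P)\frac{K}{H_K},\qquad d_\Sigma\le 1+(K-1)(\lambda_P+\lambda_D).\tag{1}$$
They are shown in [6] to be tight when $\lambda_D=0$ and when $\lambda_D\ge(H_K-1)\lambda_N$. Between these regimes the gap is wide. To reach $K/H_K$ DoF with $\lambda_P=0$, (1) requires only $\lambda_D\ge (K/H_K-1)/(K-1)$, which tends to zero as $K$ grows. The scheme of [2] uses $\lambda_D=1-1/H_K$, which tends to one.

This paper proves that the larger value is the true minimum for every $K$. The proof gives a family of $K$ outer bounds, whose first and last members are (1). The family is tight for $K=3$ and is within a factor of $6/5$ of the optimum for every $K$. By contrast, (1) can be too large by a factor of order $\log K$.

Our starting point is the work of Mohanty, Vaze and Varanasi [1] on the two-user interference channel with hybrid CSIT. They observe that the statistical equivalence of channel outputs [10] only requires the transmitter not to know the current values of the channels being compared. Its knowledge of the other channels is immaterial. We apply this observation slot by slot, to just those outputs whose channels are reported with a delay. The unreported outputs are merged into one auxiliary receiver, which is handled by the least alignment inequality of Davoodi and Jafar [9]. The new step is to average over which member of a group of receivers is decoded last. This yields a recursion that depends on the schedule only through $\lambda_P$ and $\lambda_D$.

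For achievability we combine zero-forcing with retrospective interference alignment [13], as is done in [1]. Most of the operating points come from the schemes of [2] and [11]. One comes from a two-phase scheme that appears to be new.

Several related problems differ from ours. The least amount of perfect CSIT needed for the maximum DoF is found in [4], and the sum DoF with imperfect current CSIT are found in [7]. Neither work limits the delayed CSIT. In [8], each user stays in one CSIT state and the codes are linear.

Section II gives the model. Section III contains the outer bound with its proof, the main theorems and an example. The schemes are described in Section IV, the theorems are proved in Section V, and Section VI concludes.

## II. The Channel Model

The transmitter has $M$ antennas and there are $K\ge2$ receivers. In slot $t\in\{1,\dots,n\}$, receiver $k$ observes
$$Y_k(t)=g_k(t)^TX(t)+Z_k(t).$$
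The channels $g_k(t)\sim\mathcal{CN}(0,I_M)$ and noises $Z_k(t)\sim\mathcal{CN}(0,1)$ are all independent. The power constraint is $\sum_t\mathbb E\|X(t)\|^2\le n\rho$. Receiver $k$ wants a message $W_k$ of rate $R_k$. The messages are uniform and are independent of each other, of the channels and of the noises. We write $W_S=(W_k)_{k\in S}$. The receivers know all channels. Logarithms are natural, and $H_0=0$.

A **schedule** assigns one of three states to each pair $(k,t)$. It is fixed in advance and known to all terminals.

- In state $\mathsf P$, the transmitter knows $g_k(t)$ from slot $t$ onward.
- In state $\mathsf D$, it knows $g_k(t)$ from slot $t+1$ onward.
- In state $\mathsf N$, it never learns $g_k(t)$.

The input $X(t)$ is an arbitrary function of the messages and of the channels known in slot $t$. Let $\mathcal P_k,\mathcal D_k,\mathcal N_k$ be the sets of slots that user $k$ spends in the three states. Let $\lambda_P,\lambda_D,\lambda_N$ be the fractions of the $Kn$ pairs in these states.

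Given three fractions that sum to one, let $C_\Sigma(\rho)$ be the supremum of the sum rates achievable with vanishing error probability, over all codes and all schedules whose fractions converge to the given ones. Define
$$d_\Sigma=\limsup_{\rho\to\infty}\frac{C_\Sigma(\rho)}{\log\rho}.$$
An upper bound on $d_\Sigma$ therefore holds for every joint distribution of the $3^K$ CSIT states with these averages. Time sharing over cyclic relabelings of the users gives every user the same fractions, so requiring this symmetry does not change $d_\Sigma$.

The converse results hold for every $M$. The achievability results assume $M\ge K$.

## III. Main Results

**Definition 1.** For $s\in\{1,\dots,K\}$, let
$$\phi_s=s(1+H_K-H_s),\qquad \Psi=K\min_{1\le s\le K}\frac{s\lambda_D+\lambda_N}{\phi_s},$$
and let $L_s$ denote the inequality
$$L_s:\qquad \phi_s\Big(\frac{d_\Sigma}{K}-\lambda_P\Big)\le s\lambda_D+\lambda_N .$$

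The inequalities $L_1$ and $L_K$ are the two bounds in (1).

We first need the least alignment inequality. It is due to Davoodi and Jafar [9]. We give a short proof of the form needed here, with Rayleigh fading and arbitrary conditioning. The proof is in the spirit of the potential-theoretic treatment of random projections [12].

**Lemma 1 (Least alignment).** *Let $(X^n,U)$ be jointly distributed, with $\sum_t\mathbb E\|X(t)\|^2\le n\rho$ and $\rho\ge2$. Let the vectors $a(t)$ be functions of $U$ with $\mathbb E\|a(t)\|^2=M$. Put*
$$Y(t)=a(t)^TX(t)+Z(t),\qquad Y'(t)=g'(t)^TX(t)+Z'(t),$$
*where all entries of $Z^n,Z'^n,g'^n$ are i.i.d. $\mathcal{CN}(0,1)$ and independent of $(X^n,U)$. Then*
$$I(X^n;Y^n\mid U)\le I(X^n;Y'^n\mid U,g'^n)+n\,c(\rho),$$
*where $c(\rho)=\log\log(1+\rho)+2\log(M+2)+2$.*

*Proof.* Call the two mutual informations $I$ and $I'$. Given $U$, let $\tilde X^n$ have the conditional law of $X^n$ and be independent of everything else. Let $\tilde{\mathbb E}$ denote the average over $\tilde X^n$ alone. Put $\Delta(t)=X(t)-\tilde X(t)$ and
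$$J=-\mathbb E\log\tilde{\mathbb E}\prod_t\big(1+\|\Delta(t)\|^2\big)^{-1}.$$

The conditional density of $Y'^n$ is a Gaussian mixture, so
$$h(Y'^n\mid U,g'^n)=-\mathbb E\log\tilde{\mathbb E}\prod_t\tfrac1\pi e^{-|Z'(t)+g'(t)^T\Delta(t)|^2}.$$
For fixed $\Delta(t)$, the exponential has mean $(2+\|\Delta(t)\|^2)^{-1}$. Jensen's inequality over $(Z'^n,g'^n)$ thus gives $h(Y'^n\mid U,g'^n)\ge J+n\log\pi$, that is,
$$J\le I'+n.\tag{2}$$

Next let $0<\delta\le1$. Given $U$, the function
$$q(y^n)=\tilde{\mathbb E}\prod_t\frac\delta\pi\big(1+|y(t)-a(t)^T\tilde X(t)|^2\big)^{-1-\delta}$$
is a probability density on $\mathbb C^n$. Hence $h(Y^n\mid U)\le-\mathbb E\log q(Y^n)$. By Cauchy–Schwarz,
$$1+|Z(t)+a(t)^T\Delta(t)|^2\le\big(1+|Z(t)|^2+\|a(t)\|^2\big)\big(1+\|\Delta(t)\|^2\big).$$
The first factor has mean $M+2$. Since $\tilde{\mathbb E}[\xi^{1+\delta}]\ge(\tilde{\mathbb E}\xi)^{1+\delta}$ for $\xi\ge0$, we obtain
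$$h(Y^n\mid U)\le n\log(\pi/\delta)+(1+\delta)\big(J+n\log(M+2)\big).$$
Subtracting $n\log(\pi e)$ and using (2) gives
$$I\le I'+\delta I'+n\big[\log(1/\delta)+1+2\log(M+2)\big].$$
Finally, $I'\le n\log(1+\rho)$. Take $\delta=1/\log(1+\rho)$. ∎

**Lemma 2 (Outer bound).** *For all $M$, $K$ and $(\lambda_P,\lambda_D,\lambda_N)$, the inequalities $L_1,\dots,L_K$ hold. Equivalently, $d_\Sigma\le K\lambda_P+\Psi$.*

*Proof.* Fix a schedule and a code of length $n$. Let $\rho\ge 2$, $\ell=\log(1+\rho)$ and $\bar R=\frac1K\sum_kR_k$.

**Step 1: An auxiliary receiver.** Introduce
$$Y_0(t)=g_0(t)^TX(t)+Z_0(t),$$
with fresh independent channels and noises that the transmitter never learns. Whenever $t\in\mathcal N_k$, replace $(g_k(t),Z_k(t))$ by $(g_0(t),Z_0(t))$, so that $Y_k(t)=Y_0(t)$.

For each $k$, this preserves the joint law of the messages, the reported channels, $g_k^n$ and $Y_k^n$. In the original model, the unreported channels of the other users are independent of these variables, so decoder $k$ can simulate them. Each receiver can therefore still decode with the same error probability.

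Let $\mathcal G$ consist of all reported channels and $g_0^n$. For a set $A$ of distinct scalar outputs and a set $S$ of users, define
$$\eta(A\mid S)=I(X^n;A\mid W_S,\mathcal G)=h(A\mid W_S,\mathcal G)-|A|\log(\pi e).$$
This quantity is nonnegative and nondecreasing in $A$. We use three sets of outputs:
$$B_S=\{Y_i(t):i\in S,\ t\in\mathcal D_i\},\qquad A_S=B_S\cup Y_0^n,\qquad O_{S,k}=B_{S\setminus k}\cup Y_k^n\quad(k\in S).$$
The set $O_{S,k}$ contains $B_S$, and it contains $Y_0(t)$ for every $t\in\mathcal N_k$.

**Step 2: Decoding.** For $k\in S$, Fano's inequality gives
$$n(R_k-\epsilon_n)\le I(W_k;O_{S,k}\mid W_{S\setminus k},\mathcal G)=\eta(O_{S,k}\mid S\setminus k)-\eta(O_{S,k}\mid S),$$
where $\epsilon_n\to0$. With $U=(B_{S\setminus k},W_{S\setminus k},\mathcal G)$, the first term on the right equals
$$\eta(B_{S\setminus k}\mid S\setminus k)+I(X^n;Y_k^n\mid U).$$
The noise in $Y_k^n$ is independent of $(X^n,U)$, so Lemma 1 applies with $a(t)=g_k(t)$.

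The pair $(g_0^n,Z_0^n)$ is independent of the messages, the reported channels, $X^n$ and $B_{S\setminus k}$ taken together. Hence the term $I(X^n;Y'^n\mid U,g'^n)$ of Lemma 1 equals $I(X^n;Y_0^n\mid U)$. It follows that
$$n\big(R_k-\epsilon_n-c(\rho)\big)\le\eta(A_{S\setminus k}\mid S\setminus k)-\eta(O_{S,k}\mid S).\tag{3}$$

**Step 3: Restoring the auxiliary outputs.** Let $B_S^{\le t}$ be the part of $B_S$ received up to slot $t$, and put
$$\gamma_t(S)=h\big(Y_0(t)\mid B_S^{\le t},W_S,\mathcal G\big)-\log(\pi e).$$
The members of $A_S$ missing from $O_{S,k}$ are the $Y_0(t)$ with $t\in\mathcal P_k\cup\mathcal D_k$. Add them by the chain rule and drop part of the conditioning. This gives
$$\eta(A_S\mid S)\le\eta(O_{S,k}\mid S)+\sum_{t\in\mathcal P_k}\gamma_t(S)+\sum_{t\in\mathcal D_k}\gamma_t(S).\tag{4}$$
With $\rho_t=\mathbb E\|X(t)\|^2$, we have $\gamma_t(S)\le\log(1+\rho_t)\le\ell+\rho_t/\rho$. So for every set $\mathcal T$ of slots,
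$$\sum_{t\in\mathcal T}\gamma_t(S)\le|\mathcal T|\,\ell+n.\tag{5}$$

**Step 4: Statistical equivalence.** We claim that
$$\sum_{k\in S}\sum_{t\in\mathcal D_k}\gamma_t(S)\le\eta(B_S\mid S).\tag{6}$$
Fix $t$, and suppose that $m$ users of $S$ are in state $\mathsf D$ in this slot. Let $Q_1,\dots,Q_m$ be their (channel, output) pairs, and let $Q_{m+1}=(g_0(t),Y_0(t))$. Let $\Omega$ consist of $W_S$, $B_S^{\le t-1}$, all channels of earlier slots, and the channels in state $\mathsf P$ in slot $t$.

The channels and noises in $Q_1,\dots,Q_{m+1}$ are independent of $(X(t),\Omega)$. As in [1], this is true whatever the transmitter knows about the other users. Thus the $Q_i$ are i.i.d. given $(X(t),\Omega)$. Put
$$\iota_i=I(X(t);Q_i\mid Q_1,\dots,Q_{i-1},\Omega).$$
Conditional independence and exchangeability give
$$\iota_{i+1}\le I(X(t);Q_{i+1}\mid Q_2,\dots,Q_i,\Omega)=\iota_i.$$

Each channel is independent of the variables that precede it in these expressions. The channels in $\mathcal G$ that do not appear are independent of all the variables that do. Therefore $\iota_{m+1}=\gamma_t(S)$, and $\iota_1+\dots+\iota_m$ is the contribution of slot $t$ to the chain rule expansion of $\eta(B_S\mid S)$. This contribution is at least $m\gamma_t(S)$. Summing over $t$ proves (6).

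**Step 5: Averaging.** Let $u_j$ be the average of $\eta(A_S\mid S)/n$ over all $S$ of size $j$. Let $v_j$ be the average of $\eta(O_{S,k}\mid S)/n$ over all pairs $(S,k)$ with $|S|=j$ and $k\in S$. For a uniform such pair, both $k$ and $S\setminus k$ are uniform. Hence (3) gives
$$\bar R-\epsilon_n-c(\rho)\le u_{j-1}-v_j,\qquad 1\le j\le K.\tag{7}$$

Now divide (4) by $n$ and average it. By (5), the two sums contribute at most $\lambda_P\ell+1$ and $\lambda_D\ell+1$. By (6) and $B_S\subseteq O_{S,k}$, the second sum also contributes at most $v_j/j$. Thus
$$u_j\le v_j+\lambda_P\ell+\min\{\lambda_D\ell,\ v_j/j\}+2.\tag{8}$$

Put $x=\bar R-\lambda_P\ell-\epsilon_n-c(\rho)-2$. Since $u_0\le\ell$, inequalities (7) and (8) imply
$$x+v_1\le(\lambda_D+\lambda_N)\ell,\qquad x+v_{j+1}\le v_j+\min\{\lambda_D\ell,\ v_j/j\}\quad(1\le j<K).$$
For $j<s$, use the first entry of the minimum and add the inequalities. This gives
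$$sx+v_s\le(s\lambda_D+\lambda_N)\ell .$$
For $j\ge s$, use the second entry, in the form $\frac{v_j}{j}\ge\frac{x}{j+1}+\frac{v_{j+1}}{j+1}$. Since $v_K\ge0$, this gives
$$v_s\ge s(H_K-H_s)x .$$
Therefore $\phi_sx\le(s\lambda_D+\lambda_N)\ell$. Letting $n\to\infty$ and then $\rho\to\infty$ proves $L_s$. ∎

The following theorems assume $M\ge K$. Their converse parts come from Lemma 2, and their proofs are completed in Section V.

**Theorem 1 (Minimum delayed CSIT).** *For every $K\ge2$, the value $d_\Sigma=K\lambda_P+(1-\lambda_P)K/H_K$, which is the optimum under unlimited delayed feedback, is attained if and only if*
$$\lambda_D\ge(1-\lambda_P)\Big(1-\frac1{H_K}\Big).$$

**Theorem 2 (Exact trade-off).** *For $K=3$ and all $(\lambda_P,\lambda_D,\lambda_N)$,*
$$d_\Sigma=3\lambda_P+\min\Big\{3\lambda_D+\lambda_N,\ \ \tfrac98(2\lambda_D+\lambda_N),\ \ \tfrac{18}{11}(\lambda_D+\lambda_N)\Big\}.$$
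*For every $K\ge3$, the equality $d_\Sigma=K\lambda_P+\Psi$ holds whenever $\lambda_D\le\theta_-\lambda_N$ or $\lambda_D\ge\theta_+\lambda_N$, where*
$$\theta_-=\frac{K^2-K+1}{K^2(K-1)(K-2)},\qquad\theta_+=\frac{H_{K-2}-\frac{K-2}K}{\frac{K-2}K+\frac2{K-1}}.$$

**Theorem 3 (All parameters).** *For every $K\ge2$ and all $(\lambda_P,\lambda_D,\lambda_N)$,*
$$K\lambda_P+\tfrac56\Psi\le d_\Sigma\le K\lambda_P+\Psi .$$

**Corollary 1 (Reports per slot).** *Let $\lambda_P=0$, and let $F=K\lambda_D$ be the average number of channels reported per slot. For all $K$ and $M$,*
$$F\ge d_\Sigma\log d_\Sigma .$$
*Conversely, for each integer $j\ge1$ there are schemes whose sum DoF tend to $j$ as $K=M\to\infty$, while $F\to jH_{j-1}\le j\log j+0.58j$.*

Table I summarizes the results for $K\ge3$.

**Table I. Active bounds and status of the trade-off**

| Range of $\lambda_D/\lambda_N$ | Active bound | Status |
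|---|---|---|
| $[0,\frac1{K(K-1)}]$ | $L_K$ | Exact, bound from [6] |
| $[\frac1{K(K-1)},\theta_-]$ | $L_{K-1}$ | Exact, new bound |
| $(\theta_-,\theta_+)$ | $L_2,\dots,L_{K-1}$ | Exact for $K=3$, within $6/5$ for $K\ge4$ |
| $[\theta_+,H_K-1]$ | $L_2$ | Exact, new bound |
| $[H_K-1,\infty]$ | $L_1$ | Exact, known [5], [6] |

**Remark 1.** For three users and $\lambda_P=0$, the least fraction of delayed CSIT that supports $18/11$ DoF is $5/11$. The bounds (1) only show that it is at least $7/22$.

**Remark 2.** At $\lambda_P=0$ and $\lambda_D=1/H_K$, the bounds (1) permit $K/H_K$ DoF. Corollary 1 permits only $(1+o(1))K/\log^2K$.

**Remark 3.** The achievability statements optimize over the schedule. For $K\ge3$, the DoF region under a prescribed schedule depends on more than the marginal fractions [6]. We do not claim that every schedule attains the bound.

### A. Example of Achievability Scheme

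Let $K=M=4$ and $\lambda_P=0$. We deliver 36 symbols to each user.

**Phase 1** has 9 slots, with all users in state $\mathsf D$. Each slot carries four new symbols per user. Afterwards each user still needs 36 linear combinations of the data. These can be chosen so that the four users' demands sum to zero, and so they span only 108 dimensions.

**Phase 2** has 4 slots, again with all users in state $\mathsf D$. In each slot, nine of the demands of every user are arranged as a $3\times3$ matrix. When the channel is reported, the transmitter computes the zero-forcing precoder that it would have used. The components of the four matrices along this precoder have already arrived without mutual interference. This removes three dimensions per slot and leaves 96.

**Phase 3** broadcasts these 96 dimensions, with all users in state $\mathsf N$.

The scheme delivers 144 symbols in 109 slots, with $\lambda_D=13/109$. Since $\phi_3=15/4$, the bound $L_3$ reads $d_\Sigma\le144/109$, so the scheme is optimal. The bounds (1) give $148/109$.

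## IV. Achievability Scheme

All schemes below are linear and have finite length. It suffices to check that each user can almost surely solve for its symbols in the absence of noise. To see this, scale the precoder of each slot to have Frobenius norm at most one, and use Gaussian symbols of power $\rho$. The linear decoder returns the symbols plus Gaussian noise whose covariance is almost surely finite and does not depend on $\rho$. By Fatou's lemma, coding across repetitions of the scheme gives one DoF per symbol.

Consider a scheme that does not use state $\mathsf P$. We say that it has **cost** $(a,b)$ if it delivers $m$ symbols to each user with $Kma$ pairs in state $\mathsf D$ and $Kmb$ pairs in state $\mathsf N$. It then lasts $m(a+b)$ slots. Time sharing gives convex combinations of costs.

In a fraction $\lambda_P$ of the slots we put all users in state $\mathsf P$ and zero-force. Thus, for any achievable cost $(a,b)$,
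$$(\lambda_D,\lambda_N)=x\,(a,b)\quad\Longrightarrow\quad d_\Sigma\ge K(\lambda_P+x).\tag{9}$$
To *broadcast* a scalar means to send it from one antenna, in one slot, with all users in state $\mathsf N$.

### A. The Scheme of Maddah-Ali and Tse, Stopped Early

We recall phase $i$ of [2] in order to count its feedback. A symbol of order $i$ is one that must be conveyed to a set of $i$ users.

For every set $T$ of size $i$, a vector $w_T$ of $K-i+1$ such symbols is sent in one slot from $K-i+1$ antennas. The users outside $T$ are in state $\mathsf D$, and those in $T$ are in state $\mathsf N$.

For each set $T'$ of size $i+1$, every $k\in T'$ has now observed one combination of $w_{T'\setminus k}$. The transmitter subtracts one of these $i+1$ observations from the others. The $i$ differences become symbols of order $i+1$ for $T'$. Once they are delivered, every member of $T'$ knows all $i+1$ observations. Each user in $T$ then has $K-i+1$ almost surely independent equations in $w_T$.

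Normalize to one data symbol per user. By induction, phase $i$ starts with $(K-i+1)/i$ symbols, lasts $1/i$ slots and produces $(K-i)/(i+1)$ symbols. Run phases $1,\dots,j-1$ and broadcast the symbols of order $j$. The cost is $\mathbf c_j=(a_j,b_j)$, where
$$a_j=H_{j-1}-\frac{j-1}K,\qquad b_j=\frac{j-1}K+\frac{K-j+1}j,\qquad 1\le j\le K.\tag{10}$$
In particular, $\mathbf c_1=(0,K)$ and $\mathbf c_K=(H_K-1,1)$. Since reports may be ignored, the cost $\mathbf c_\infty=(H_K,0)$ is also achievable.

### B. Retrospective Zero-Forcing

**Phase 1.** Let $w_k\in\mathbb C^K$ be the symbols of user $k$. Send $X=\sum_kw_k$ from $K$ antennas, with all users in state $\mathsf D$. Let $G$ be the channel matrix, with rows $g_k^T$, and let $y=GX$. With $e_k$ the $k$th unit vector, the transmitter can now form
$$p_k=Gw_k-y_ke_k,\qquad\text{and these vectors satisfy}\quad\sum_kp_k=0 .$$
User $k$ knows $y_k$, so it can recover $w_k$ from $p_k$. Broadcasting $p_1,\dots,p_{K-1}$ gives the cost
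$$\mathbf z_1=\Big(\frac1K,\ K-1\Big).$$
This is the operating point with sum DoF $K^2/(K^2-K+1)$ found in [11] for the MISO interference channel.

**Phase 2.** Let $K\ge3$. Instead of broadcasting, run Phase 1 a total of $(K-1)^2$ times. Divide the resulting coordinates into $K$ batches, in the same way for all users. Each batch forms $(K-1)\times(K-1)$ matrices $V_1,\dots,V_K$ with $\sum_kV_k=0$, where user $k$ needs $V_k$.

For each batch, send
$$X=\sum_{k<K}V_ke_k$$
from $K-1$ antennas, with all users in state $\mathsf D$. Let $g_k\in\mathbb C^{K-1}$ be the channels of this slot. Almost surely $g_1,\dots,g_{K-1}$ form a basis, and $g_K=-\sum_{k<K}\beta_kg_k$ with every $\beta_k\ne0$. Let $C$ be the inverse of the matrix with rows $\beta_kg_k^T$, $k<K$. Then
$$g_k^TC=e_k^T/\beta_k\quad(k<K),\qquad g_K^TC=-(1,\dots,1).$$
Write $V_k=\alpha_kC+V_k'$, with $V_k'$ orthogonal to $C$ in the Frobenius inner product. Then $\sum_k\alpha_k=0$ and $\sum_kV_k'=0$.

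**Phase 3.** Broadcast $V_1',\dots,V_{K-1}'$. This takes $(K-1)\big((K-1)^2-1\big)$ slots per batch. Every user then knows all the $V'_k$ and cancels them from its Phase 2 observation.

What remains of $X$ is $C(\alpha_1,\dots,\alpha_{K-1})^T$. User $k<K$ therefore obtains $\alpha_k/\beta_k$, and user $K$ obtains $-\sum_{k<K}\alpha_k=\alpha_K$. Each user recovers its $V_k$, and hence its data. The cost is
$$\mathbf z_2=\Big(\frac1K+\frac1{(K-1)^2},\ \ K-1-\frac1{K-1}\Big).$$

## V. Proofs of Main Results

### A. Proofs of Theorems 1 and 2

Suppose that two achievable costs lie on the line $sa+b=\phi_s$. By (9), $L_s$ then holds with equality for every $(\lambda_D,\lambda_N)$ in the cone that they span. Substitution gives the following four pairs.

- $\mathbf c_1$ and $\mathbf z_1$ lie on $Ka+b=K=\phi_K$.
- $\mathbf z_1$ and $\mathbf z_2$ lie on $(K-1)a+b=(K-1)(1+1/K)=\phi_{K-1}$, for $K\ge3$.
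- $\mathbf c_{K-1}$ and $\mathbf c_K$ lie on $2a+b=2H_K-1=\phi_2$.
- $\mathbf c_K$ and $\mathbf c_\infty$ lie on $a+b=H_K=\phi_1$.

The condition of Theorem 1 is equivalent to $\lambda_D\ge(H_K-1)\lambda_N$. It is sufficient by the last pair. Conversely, if the stated DoF are attained, then $L_2$ gives
$$(2H_K-1)\frac{\lambda_D+\lambda_N}{H_K}\le2\lambda_D+\lambda_N .$$
This rearranges to $\lambda_D\ge(H_K-1)\lambda_N$, which proves Theorem 1.

The ratio $a/b$ equals $\theta_-$ at $\mathbf z_2$ and $\theta_+$ at $\mathbf c_{K-1}$. So the four cones cover the ranges in Theorem 2. For $K=3$, the second and third lines coincide, and $L_2$ is tight on the whole cone spanned by $\mathbf z_1$ and $\mathbf c_3$. All parameters are then covered. The stated formula follows from $(\phi_1,\phi_2,\phi_3)=(11/6,\,8/3,\,3)$. ∎

### B. Proof of Theorem 3

Extend $\phi_s$ to real $s\in[1,K]$ by linear interpolation. With $m=\lfloor s\rfloor$,
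$$\phi_s=m+s(H_K-H_m).\tag{11}$$
Taking convex combinations of the integer cases shows that
$$\phi_s\Psi\le K(s\lambda_D+\lambda_N)\qquad\text{for all real }s\in[1,K].\tag{12}$$

If $\lambda_D\ge(H_K-1)\lambda_N$, the outer bound is attained by Theorem 1. Otherwise, the ray through $(\lambda_D,\lambda_N)$ meets the polygonal path $\mathbf c_1,\dots,\mathbf c_K$. Suppose that it meets the segment from $\mathbf c_{r-1}$ to $\mathbf c_r$, where $2\le r\le K$. Put
$$s=1+K/r,\qquad \xi=1-1/r .$$
By (10), both ends of this segment satisfy $sa+b=\Gamma$, where
$$\Gamma=s(1+H_{r-1})-(1+2\xi).$$
By (9) and (12),
$$d_\Sigma-K\lambda_P\ge\frac{K(s\lambda_D+\lambda_N)}\Gamma\ge\frac{\phi_s}\Gamma\,\Psi .$$
It remains to prove $\phi_s\ge\frac56\Gamma$.

We have $H_K-H_m\ge\log\frac{K+1}{m+1}$, and the function $y\mapsto y-s\log y$ is smallest at $y=s$. Hence (11) gives
$$\phi_s\ge s-1+s\log\frac{K+1}s=s(1+\log r)-(1+s\log z),\qquad z=\frac{K+r}{K+1}\in(1,2).$$
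It is therefore enough to establish
$$1+H_{r-1}\le\tfrac65(1+\log r)\qquad\text{and}\qquad 1+s\log z\le\tfrac56(1+2\xi).\tag{13}$$

Consider the first inequality. For $r=2,3,4,5$, its left side is $2,\ 5/2,\ 17/6,\ 37/12$, and its right side exceeds $2.03,\ 2.51,\ 2.86,\ 3.13$. Larger $r$ follow by induction, because for $r\ge5$,
$$\frac1r\le\frac6{5(r+1)}\le\frac65\log\Big(1+\frac1r\Big).$$

For the second inequality, note that $s\log z=\xi\,\frac{z\log z}{z-1}$. There are two cases.

**Case I: $r=2$.** Here $\xi=\frac12$ and $\frac{z\log z}{z-1}\le z\le\frac43$. So $1+s\log z\le\frac53=\frac56(1+2\xi)$.

**Case II: $r\ge3$.** Convexity of $z\log z$ gives $\frac{z\log z}{z-1}\le2\log2<\frac75$. The inequality $1+\frac75\xi\le\frac56(1+2\xi)$ is equivalent to $\xi\ge\frac58$, and here $\xi\ge\frac23$.

This proves (13) and the theorem. ∎

### C. Proof of Corollary 1

Write $d=d_\Sigma$. We may assume $d>1$. If $d<K/(K-1)$, then $L_K$ gives
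$$F\ge\frac K{K-1}(d-1)\ge d(d-1)\ge d\log d .$$

Otherwise, put $\sigma=K/d\le K-1$, $s=1+\sigma$ and $m=\lfloor s\rfloor\ge\sigma$. For $i\ge m$ we have $\frac s{i+1}\ge\frac\sigma i\ge\sigma\log\frac{i+1}i$. By (11),
$$\phi_s\ge m+\sigma\log\frac Km\ge\sigma+\sigma\log\frac K\sigma=\sigma(1+\log d).$$
Lemma 2 and (12) give $\phi_s/\sigma\le1+\sigma\lambda_D=1+F/d$. Hence $F\ge d\log d$.

For the second statement, the scheme with cost $\mathbf c_j$ has sum DoF $K/(a_j+b_j)\to j$ and $F=Ka_j/(a_j+b_j)\to jH_{j-1}$. The difference $H_{j-1}-\log j$ increases to Euler's constant, which is less than $0.58$. ∎

## VI. Conclusion

We have obtained outer bounds for the $K$-user MISO BC with alternating CSIT that hold for every schedule and every code. They give the exact minimum delayed CSIT needed for the Maddah-Ali–Tse DoF for every $K$, and the complete trade-off between sum DoF and CSIT for three users. For any number of users they give the trade-off within a factor of $6/5$. The exact value for $K\ge4$ and $\theta_-<\lambda_D/\lambda_N<\theta_+$ remains open.
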